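\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\real}{\mathbb R}
\newcommand{\integer}{\mathbb Z}
\newcommand{\complex}{\mathbb C}
\newcommand{\zar}{\overline}
\newcommand{\pref}[1]{\textnormal{(\ref{#1})}}
\newcommand{\seeref}[1]{\textnormal{(see~\ref{#1})}}
\newcommand{\fact}[1]{\ref{facts}\pref{#1}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Standard facts}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ack}[thm]{Acknowledgment}

\begin{document}

\title[Superrigidity in solvable Lie groups]
{A short proof of superrigidity for subgroups of solvable Lie groups}
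\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte proved that if $\Gamma$ is a discrete subgroup of a simply connected,
solvable Lie group~$G$, and $\Ad_G\Gamma$ is Zariski dense in $\Ad G$, then
every representation of~$\Gamma$ virtually extends to~$G$ without enlarging the
Zariski closure of its image. We give a direct proof, which also yields his
version for closed subgroups and his criterion for an exact extension. The
representation is first extended up to a central error, by choosing a
complement to a subspace of a Lie algebra. The error is then corrected by
choosing a basis of $G/[G,G]$. The argument needs neither the lattice case,
nor the existence of syndetic hulls in solvable groups, nor maximal compact
tori.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Superrigidity in solvable Lie groups was established by D.~Witte, first for
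lattices \cite{W-lattice} and then for subgroups that need not be cocompact
\cite{W-main}. The second result was deduced from the first. Here we prove the
second directly, from textbook facts about Lie groups and algebraic groups.

Throughout, representations and homomorphisms of Lie groups are continuous, and
simply connected groups are connected. We write $\zar X$ for the Zariski closure
of a subgroup~$X$ of $\GL_n(\real)$. Topological terms not preceded by
``Zariski'' refer to the Lie topology, as does the notation $X^\circ$ for the
identity component.

\begin{defn}
Let $\Gamma$ be a closed subgroup of a simply connected, solvable Lie group~$G$.
Call $\Gamma$ \emph{$\Ad$-dense} if $\zar{\Ad_G\Gamma}=\zar{\Ad G}$. Call it
\emph{superrigid} if, for every representation
$\alpha\colon\Gamma\to\GL_n(\real)$, some homomorphism
$\sigma\colon G\to\zar{\alpha(\Gamma)}^{\,\circ}$ agrees with~$\alpha$ on a
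subgroup of finite index in~$\Gamma$.
\end{defn}

\begin{thm}[{Witte \cite[Thms.~1.4 and~1.5]{W-main}; see \ref{virtual}}]
\label{main}
A closed, $\Ad$-dense subgroup\/~$\Gamma$ of a simply connected, solvable Lie
group~$G$ is superrigid in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is discrete;
\item the closure of\/ $[\Gamma,\Gamma]$ has finite index in\/
$\Gamma\cap[G,G]$.
\end{enumerate}
\end{thm}

We also obtain the sharper statements \cite[Thm.~3.4 and
Cors.~3.5--3.7]{W-main}, which compare $\sigma$ with~$\alpha$ on all
of~$\Gamma$ \seeref{precise}.

The simplest earlier proof that we know treats discrete subgroups. It is given
in \cite{W-survey}, building on \cite[\S2]{W-arith}, and is based on
\emph{syndetic hulls}, that is, connected subgroups that contain a given group
cocompactly. One constructs a syndetic hull~$B$ of~$\Gamma$, constructs a simply
connected syndetic hull of a finite-index subgroup of the graph of~$\alpha$,
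shows that this is the graph of a representation of~$B$, and finally extends
from~$B$ to~$G$. The existence of the two hulls rests on a theorem that uses
maximal compact tori to control the components of the inverse image of an
algebraic group. The sharper statements were derived from the longer argument
of \cite{W-lattice}, which also involves nilshadows.

We avoid all of these connectedness questions by not asking, at first, for a
connected group that contains the graph. Let $Y$ be the Zariski closure of the
graph, enlarged by the center of~$\zar G$. The kernel of the projection
$Y\to\zar G$ meets $[Y,Y]$ trivially. This single fact implies both that the
kernel is central and that the projection splits over~$G$. Hence $\alpha$
extends to~$G$ up to a central error \seeref{mod-center}, and what remains is an
abelian problem. The two lemmas we use, one on unipotent groups and one on
abelian groups, are classical. Versions of both are also needed in the earlier
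proofs, and we prove both in \S\ref{prelims}.

\begin{ack}
Several ingredients come from Witte's papers. Enlarging the Zariski closure of
the graph by the center of~$\zar G$ is a device from the proof of
\cite[Thm.~3.4]{W-main}, where it is applied after the cocompact case has been
used to make $\Gamma$ connected. The compactness argument in Step~1
of~\ref{mod-center} is the usual one for showing that a subgroup is a graph; see
\cite[\S3]{W-survey}. The use of Malcev's theory on the commutator subgroup
appears in \cite[\S\S2--3]{W-arith}. Our contribution is the observation that,
once a central error is allowed, these ideas apply to $\Gamma$ itself and make
the rest of the machinery unnecessary.
\end{ack}

\section{Preliminaries}\label{prelims}

\begin{rem}
The results of \cite{W-main} are phrased in terms of the ``almost-Zariski
closure'' of a linear group~$X$, which is $X\,\zar X^{\,\circ}$. The density
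hypothesis there is equivalent to $\Ad$-density. The hypothesis that the
almost-Zariski closure of $\alpha(\Gamma)$ is connected means that
$\alpha(\Gamma)\subset\zar{\alpha(\Gamma)}^{\,\circ}$.
\end{rem}

\begin{facts}[{see \cite{Borel,Hochschild,PR}}]\label{facts}
A group of matrices is \emph{unipotent} if all of its elements are.
\begin{enumerate}
\item\label{f-alg}
A real algebraic group has finitely many components. A regular homomorphism of
real algebraic groups with Zariski dense image is surjective on Lie algebras.
\item\label{f-comm}
For any linear group~$X$, we have $[\zar X,\zar X]\subset\zar{[X,X]}$. In
particular, $\zar X$ is solvable if $X$ is.
\item\label{f-lie}
(Lie) The commutator subgroup of a connected, solvable Lie subgroup of
$\GL_n(\real)$ is a connected, unipotent Lie subgroup.
\item\label{f-unip}
Connected, unipotent Lie subgroups of $\GL_n(\real)$ are Zariski closed. The
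Zariski closure of any unipotent group is unipotent, nilpotent and simply
connected. A bounded unipotent group is trivial. (These hold because unipotent
groups can be triangularized, and $\exp$ and $\log$ are then polynomial maps.)
\item\label{f-ado}
If $G$ is a simply connected, solvable Lie group, then $[G,G]$ is closed,
$G/[G,G]$ is a vector group, and $G$ has a faithful finite-dimensional
representation \cite[Thm.~XVIII.3.1]{Hochschild}.
\end{enumerate}
\end{facts}

\begin{lem}[{Malcev; cf.\ \cite[Chap.~II]{Raghunathan}}]\label{malcev}
If $\Delta$ is a unipotent subgroup of\/ $\GL_n(\real)$ and $U=\zar\Delta$, then
$U=C\Delta$ for some compact subset~$C$ of~$U$.
\end{lem}

\begin{proof}
By \fact{f-unip}, $U$ is a simply connected, nilpotent Lie group, and no proper
connected Lie subgroup contains~$\Delta$. Using only these properties, we induct
on the nilpotency class~$c$ of~$U$. The last nontrivial term~$M$ of the lower
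central series is a central vector group, spanned by the values of the $c$-fold
commutator map $(U/[U,U])^c\to M$. This map is multilinear, and the image
of~$\Delta$ spans $U/[U,U]$, so $\Delta\cap M$ spans~$M$. Thus
$M=C_1(\Delta\cap M)$ with $C_1$ compact. Induction, applied to $U/M$, gives
$U=C_2M\Delta$ with $C_2$ compact. Take $C=C_2C_1$.
\end{proof}

\begin{lem}[{cf.\ \cite[\S3]{Morris}}]\label{abelian}
Let $L$ be a closed subgroup of a vector group~$V$, and let $Z_0$ be a closed
subgroup of an abelian Lie group~$Z$, with $Z/Z_0$ connected. For every
homomorphism $\chi\colon L\to Z/Z_0$, there is a homomorphism $\tau\colon V\to Z$
such that $\chi(v)=\tau(v)Z_0$ for all $v\in L$.
\end{lem}

\begin{proof}
Choose a basis $v_1,\dots,v_d$ of~$V$ such that
\[
L=\real v_1+\dots+\real v_a+\integer v_{a+1}+\dots+\integer v_b .
\]
The exponential map of $Z/Z_0$ is onto, and so is $\Lie Z\to\Lie(Z/Z_0)$. Hence
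there are $x_i\in\Lie Z$ such that $\chi(tv_i)=\exp(tx_i)Z_0$ whenever
$tv_i\in L$. Put $\tau(\sum t_iv_i)=\exp(\sum t_ix_i)$.
\end{proof}

\section{The extension theorems}\label{proofs}

In \ref{mod-center}--\ref{virtual}, $\Gamma$ is a closed, $\Ad$-dense subgroup of
a simply connected, solvable Lie group~$G$, and
$\alpha\colon\Gamma\to\GL_n(\real)$ is a representation. We set
\[
N=[G,G],\qquad H=\zar{\alpha(\Gamma)}^{\,\circ},\qquad Z=\text{the center of }H .
\]

\begin{prop}\label{mod-center}
Assume $\alpha(\Gamma)\subset H$. Then there are homomorphisms
$\rho\colon G\to H$ and $\delta\colon\Gamma\to Z$ such that
\[
\alpha(\gamma)=\rho(\gamma)\,\delta(\gamma)\qquad\text{for all }\gamma\in\Gamma .
\]
Moreover, $N=C_0[\Gamma,\Gamma]$ for some compact subset~$C_0$ of~$N$.
\end{prop}

\begin{proof}
Regard $G$ as a Lie subgroup of some $\GL_m(\real)$, by \fact{f-ado}. It need not
be closed. However, $N$ is Zariski closed, by \fact{f-lie} and~\pref{f-unip}, so
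$G$ and $\GL_m(\real)$ induce the same topology on~$N$. Conjugation by~$\zar G$
preserves the subspace $\Lie G$, so $\Ad$ extends to a regular homomorphism
$\zar G\to\zar{\Ad G}$. Its kernel~$W$ centralizes~$G$, and is therefore central
in~$\zar G$.

Let $\Lambda\subset\zar G\times\zar H$ be the graph of~$\alpha$, and define
\[
Y=\zar{\Lambda\,(W\times e)},\qquad U=\zar{[\Lambda,\Lambda]} .
\]
Since $W$ is central, \fact{f-comm} gives $[Y,Y]\subset U\subset Y$. Also, $U$
lies in $N\times[H,H]$, which is a Zariski closed, unipotent group. Let
$p\colon Y\to\zar G$ be the first projection, and let $K$ be its kernel.

\step{1}{We have $K\cap U=e$, and $K$ is central in~$Y$.}
Write $U=C[\Lambda,\Lambda]$ with $C\subset U$ compact \seeref{malcev}, and let
$C_0=p(C)\subset N$. An element of $K\cap U$ has the form
$c\cdot(\gamma,\alpha(\gamma))$, with $c\in C$ and
$\gamma=p(c)^{-1}\in\Gamma\cap C_0^{-1}$. The set $\Gamma\cap C_0^{-1}$ is
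compact and $\alpha$ is continuous, so the unipotent group $K\cap U$ is bounded.
Hence it is trivial. Consequently $[K,Y]\subset K\cap U=e$.

\step{2}{The derivative $dp\colon\Lie Y\to\Lie\zar G$ is onto.}
The image of ${\Ad}\circ p\colon Y\to\zar{\Ad G}$ contains the Zariski dense
subgroup $\Ad_G\Gamma$, so this map is onto on Lie algebras, by \fact{f-alg}.
Thus $dp(\Lie Y)+\Lie W=\Lie\zar G$. But $dp(\Lie Y)$ contains $\Lie W$, because
$W\times e\subset Y$.

\step{3}{Construction of $\rho$ and~$\delta$.}
By Step~1, the subspace $\Lie K$ of $\Lie Y$ has a vector-space
complement~$\mathfrak s$ that contains $\Lie U$. Since $\mathfrak s$ contains
$[\Lie Y,\Lie Y]$, it is a subalgebra. By Step~2, $dp$ maps it isomorphically
onto $\Lie\zar G$. Restrict the inverse isomorphism to $\Lie G$. As $G$ is simply
connected, the restriction integrates to a homomorphism
\[
G\to Y,\qquad g\mapsto(g,\rho(g)),
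\]
and $\rho(G)\subset H$ because $G$ is connected.

For $\gamma\in\Gamma$, let $\delta(\gamma)=\rho(\gamma)^{-1}\alpha(\gamma)\in H$.
Both $(\gamma,\rho(\gamma))$ and $(\gamma,\alpha(\gamma))$ belong to~$Y$, so
$(e,\delta(\gamma))\in K$. By Step~1, $\delta(\gamma)$ centralizes
$\alpha(\Gamma)$, and hence~$H$. So $\delta$ takes values in~$Z$, and it follows
that $\delta$ is a homomorphism.

Finally, $G\subset p(Y)$, so
$N\subset p([Y,Y])\subset p(U)=C_0[\Gamma,\Gamma]\subset N$.
\end{proof}

The following condition holds in both cases of Thm.~\ref{main}, since a closed
subgroup of finite index is open:
\begin{equation}\label{open}\tag{$*$}
\text{the closure of $[\Gamma,\Gamma]$ is open in $\Gamma\cap N$.}
\end{equation}

\begin{thm}[{\cite[Thm.~3.4 and Cors.~3.5--3.7]{W-main}}]\label{precise}
Assume $\alpha(\Gamma)\subset H$. Then there are a homomorphism
$\sigma\colon G\to H$ and a compact subgroup~$Z_0$ of~$Z$ such that
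$\sigma(\gamma)\in\alpha(\gamma)Z_0$ for all $\gamma\in\Gamma$. One can take
$Z_0$ to be
\begin{enumerate}
\item\label{p-finite} finite, if \eqref{open} holds;
\item\label{p-trivial} trivial, if $Z$ is connected and $\alpha(\Gamma\cap N)$
is unipotent.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\rho$, $\delta$ and~$C_0$ from Prop.~\ref{mod-center}. Then
$N\Gamma=C_0\Gamma$ is closed, so the Lie group $\Gamma/(\Gamma\cap N)$ is
identified with the closed subgroup $L=N\Gamma/N$ of the vector group $G/N$.
Also $\Gamma\cap N=(\Gamma\cap C_0)[\Gamma,\Gamma]$, and $\delta$ kills
$[\Gamma,\Gamma]$, so the group
\[
F=\delta(\Gamma\cap N)=\delta(\Gamma\cap C_0)
\]
is compact.

The group $Z$ is open in the center of~$\zar H$, so it has finitely many
components. Since $Z^\circ$ is divisible, $Z=Z^\circ\times\Phi$ for a finite
subgroup~$\Phi$. Let $Z_0=F\Phi$. Then $Z/Z_0$ is connected, and $\delta$ induces
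a homomorphism $L\to Z/Z_0$. Lem.~\ref{abelian} provides a homomorphism
$\tau\colon G/N\to Z$ with $\tau(\gamma N)\in\delta(\gamma)Z_0$ for all
$\gamma\in\Gamma$. The required homomorphism is
\[
\sigma(g)=\rho(g)\,\tau(gN).
\]

\pref{p-finite} By \eqref{open}, $\delta$ is locally constant on $\Gamma\cap N$,
so it takes finitely many values on the compact set $\Gamma\cap C_0$. Thus $F$ is
finite.

\pref{p-trivial} Here $\Phi=e$. For $\gamma\in\Gamma\cap N$, the matrices
$\alpha(\gamma)$ and $\rho(\gamma)\in[H,H]$ are unipotent. They commute, because
they differ by the central element $\delta(\gamma)$, so $\delta(\gamma)$ is
unipotent too. Being compact and unipotent, $F$ is trivial.
\end{proof}

\begin{cor}\label{virtual}
If \eqref{open} holds, then some homomorphism $\sigma\colon G\to H$ agrees
with~$\alpha$ on a finite-index subgroup of\/~$\Gamma$. In particular,
Thm.~\ref{main} holds.
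\end{cor}

\begin{proof}
The subgroup $\Gamma'=\alpha^{-1}(H)$ is open and normal in~$\Gamma$, of finite
index~$k$. Passing to a finite-index subgroup does not change the identity
component of a Zariski closure. Hence $\zar{\alpha(\Gamma')}^{\,\circ}=H$, and,
as $\Ad G$ is connected, $\Gamma'$ is $\Ad$-dense. Provided that $\Gamma'$
satisfies~\eqref{open}, we may apply Thm.~\ref{precise}\pref{p-finite} to it.
Then $\gamma\mapsto\alpha(\gamma)^{-1}\sigma(\gamma)$ is a homomorphism
from~$\Gamma'$ to the finite central subgroup~$Z_0$, and $\sigma=\alpha$ on its
kernel. This finishes the proof when $\Gamma$ is discrete.

In general, we must check \eqref{open} for~$\Gamma'$. Let $D'$ be the closure of
$[\Gamma',\Gamma']$, and let $\pi\colon\Gamma'\to\Gamma'/D'$ be the quotient map.
The transfer \cite[\S10.1]{Robinson} is a homomorphism
$\theta\colon\Gamma\to\Gamma'/D'$ such that
\[
\theta(x)=\prod_{i=1}^k\pi(t_i^{-1}xt_i)\qquad\text{for }x\in\Gamma',
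\]
where the $t_i$ are coset representatives; the formula shows that $\theta$ is
continuous. The elements of $\GL(\Lie G)$ that preserve both the subspace
$\Lie\Gamma$ and the linear map $d\pi$ on it form a Zariski closed group. This
group contains $\Ad_G\Gamma'$, hence all of $\Ad G$, so $d\theta=k\,d\pi$. Now
$\theta$ kills the closure of $[\Gamma,\Gamma]$, so \eqref{open} implies that
$d\pi$ vanishes on $\Lie(\Gamma\cap N)$. Therefore
$(\Gamma\cap N)^\circ\subset D'$, which is \eqref{open} for~$\Gamma'$.
\end{proof}

\begin{rem}
If $G=A\rtimes B$, and a finite-index subgroup of~$\Gamma$ satisfies the
hypotheses of Thm.~\ref{main} inside~$B$, then $\Gamma$ is superrigid in~$G$:
compose with the projection to~$B$. A converse is asserted in the arXiv version
of \cite[Thm.~3.8]{W-main}. It plays no part in the theorems above, and we do not
reprove it, because it fails as stated there.

Indeed, let $G=\complex\rtimes\real$, where $t$ acts as multiplication by
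$e^{2\pi it}$, and let $\Gamma=\{(k,k)\mid k\in\integer\}$. The projection
$G\to\real$ maps $\Gamma$ isomorphically onto~$\integer$, which is superrigid
in~$\real$, so $\Gamma$ is superrigid in~$G$. A proper connected Lie subgroup
of~$G$ either lies in~$\complex$ or has the form
$\{((e^{2\pi it}-1)w,\,t)\mid t\in\real\}$ with $w\in\complex$. None of these
contains $(k,k)$ for any $k\neq0$, so the only candidate for~$B$ is $G$ itself.
But $\Ad_G\Gamma$ is unipotent, and $\Ad G$ is not.
\end{rem}

\end{document}
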